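\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Estimation of smooth functionals by iterated bootstrap:\\ a short proof of the reduction to a Gaussian model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hat\theta$ be an estimator of a parameter $\theta$ in a Banach space, and suppose that the law of $\sqrt n(\hat\theta-\theta)$ is close to that of a centered Gaussian vector $\xi(\theta)$. For a functional $f$ of smoothness $s>2$, Koltchinskii (2022) bounded the Orlicz norm error and the error of normal approximation of the estimator $f_k(\hat\theta)$ of $f(\theta)$ obtained by $k$ rounds of bootstrap bias correction. We give a short self-contained proof of these bounds, with smaller tail terms. It uses the first order chain rule, a recursion in the sup-norm and the concentration of Lipschitz functions of a Gaussian vector. Bootstrap chains, Fa\`a di Bruno calculus and Maurey--Pisier inequalities are not needed. We also show that a smoothness condition on $\xi$, left implicit in the original risk bound, cannot be dropped.
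\end{abstract}

\section{Introduction}

This paper deals with estimation of the value $f(\theta)$ of a smooth functional when the parameter $\theta$ is high-dimensional and has an approximately normal estimator $\hat\theta$.

The study of functionals of infinite-dimensional parameters has a long history, see \cite{Levit, INK, BR, Nem}. In high dimensions, the main obstacle is the bias of $f(\hat\theta)$, and one remedy is the iterated bootstrap of Hall and Martin \cite{HM}. It was analyzed for the binomial model in \cite{JH}, for normal models in \cite{K21, KZ} and for location models, where equivariance makes the analysis easier, in \cite{KZshift, KW}. Other methods of bias reduction, based on the jackknife \cite{K25} or on Taylor expansions \cite{KL}, often admit simpler proofs (see also \cite{CK}), but they lead to different estimators.

For general models, Koltchinskii \cite{K} proved that the iterated bootstrap estimator performs as well as it does in a Gaussian shift model, up to the error of normal approximation of $\hat\theta$. His argument, the only one we know for this result, relies on approximation of Markov chains, on the Fa\`a di Bruno calculus of \cite{KZ} and on concentration inequalities for locally Lipschitz functions. Our aim is to give a shorter and more elementary proof.

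The main theorem of \cite{K} is Theorem 2.5 (we follow the numbering of the arXiv version). We prove both of its parts under the original assumptions. Theorem 2.4 of \cite{K} is a risk bound that is deduced there from Theorem 2.5, but is stated without the hypothesis of that theorem. We prove it under this hypothesis and show that it is false otherwise.

\subsection{Iterated bias correction}

Let $T$ be an open subset of a separable Banach space $E$, and let $\hat\theta\in T$ be an estimator based on data $X^{(n)}\sim P^{(n)}_\theta$, $\theta\in T$, $n\ge1$. We assume that its distribution is a Markov kernel on $T$. For bounded Borel functions on $T$, set
\[
(\B u)(\theta):=\E_\theta u(\hat\theta)-u(\theta),\qquad f_k:=\sum_{j=0}^k(-1)^j\B^jf .
\]
The estimator of $f(\theta)$ to be studied is $f_k(\hat\theta)$. Its bias equals $(-1)^k(\B^{k+1}f)(\theta)$. If $|f|\le1$, then $|\B^jf|\le 2^j$ and $|f_k|\le2^{k+1}$. However, these functions need not be smooth, or even continuous, and this is the source of the difficulty.

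\subsection{H\"older norms, Orlicz norms and standard facts}

We write $A\lesssim_a B$ if $A\le CB$ for a constant $C$ depending only on $a$, and we set $U_r:=\{z\in E:\|z\|<r\}$. Derivatives are understood in the sense of Fr\'echet and are measured in operator norms.

Let $u$ map an open subset $V$ of a Banach space into a Banach space. For $0<r\le1$, the norm $\|u\|_{C^r(V)}$ is the maximum of $\|u\|_{L_\infty(V)}$ and the H\"older constant of order $r$ of $u$ on $V$. The Lipschitz constant is denoted by $\|u\|_{\Lip(V)}=\|u\|_{C^{0,1}(V)}$. For $r>1$, set
\[
\|u\|_{C^r(V)}:=\|u\|_{C^1(V)}\vee\|u'\|_{C^{r-1}(V)},\qquad
\|u\|_{C^{0,r}(V)}:=\|u\|_{\Lip(V)}\vee\|u'\|_{C^{r-1}(V)}.
\]
These are the norms of \cite{K}, written recursively. We have
\begin{equation}\label{mono}
\|u\|_{C^{r}(V)}\le2\|u\|_{C^{r'}(V)},\qquad 0<r\le r'.
\end{equation}
For $r\le1$, this is seen by treating distances below and above $1$ separately. The general case follows by induction.

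For real random variables, $\Delta_r(\zeta_1,\zeta_2)$ is the supremum of $|\E\varphi(\zeta_1)-\E\varphi(\zeta_2)|$ over $\|\varphi\|_{C^r(\R)}\le1$.

Let $\psi_\alpha(t):=e^{|t|^\alpha}-1$, $\alpha=1,2$. Denote by $\Psi$ the class of even convex functions $\psi$ that vanish at $0$, increase strictly on $\R_+$ and are bounded by a multiple of $\psi_1$. It contains the losses considered in \cite{K}. Set
\[
\|\zeta\|_\psi:=\inf\{c>0:\E\psi(\zeta/c)\le1\},\qquad \tilde\psi(t):=1/\psi^{-1}(1/t),\qquad\tilde\psi(0):=0 .
\]
For $\psi\in\Psi$ and any event $A$, it follows from the definitions and from convexity that
\begin{equation}\label{orlicz}
\E|\zeta|\lesssim_\psi\|\zeta\|_\psi\lesssim_\psi\|\zeta\|_{\psi_1}\lesssim\|\zeta\|_{\psi_2},\qquad
\|\zeta^2\|_{\psi_1}=\|\zeta\|_{\psi_2}^2,\qquad \|I_A\|_\psi=\tilde\psi(\PP(A)).
\end{equation}
Likewise, $t\lesssim_\psi\tilde\psi(t)$ for $t\in[0,1]$.

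Apart from elementary calculus, the proofs use only the following three classical facts.

\begin{itemize}
\item[(F1)] \emph{Lipschitz extension} \cite{McS}. A bounded Lipschitz real function on a nonempty subset of $E$ extends to $E$ with the same sup-norm and the same Lipschitz constant.

\item[(F2)] \emph{Gaussian concentration} \cite[Section 4.5]{Bog}. If $\zeta$ is a centered Gaussian vector in $E$ whose covariance operator has norm at most $\tau^2$, then $\|\Phi(\zeta)-\E\Phi(\zeta)\|_{\psi_2}\lesssim\tau\|\Phi\|_{\Lip(E)}$ for every Lipschitz $\Phi:E\to\R$.

\item[(F3)] \emph{Equivalence of moments} \cite[Corollary 3.2]{LT}. If $M=\sup_i|\gamma_i|<\infty$ a.s. for a centered Gaussian sequence $(\gamma_i)$, then $\E^{1/m}M^m\lesssim_m\E^{1/2}M^2$ for all $m\ge1$.
\end{itemize}

Fact (F3) applies to the $C^r$-norm of a centered $E$-valued Gaussian process on an open subset of $E$. Indeed, by separability this norm is a supremum over countably many points, directions and linear functionals, and the derivatives are Gaussian as limits of difference quotients.

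\section{Main results}

\subsection{$L_\psi$-errors and normal approximation}

Let $s=k+1+\rho$, where $k\ge1$ is an integer and $\rho\in(0,1]$. Let $\Theta\subset T$ and $\delta>0$ be such that $\Theta_\delta:=\Theta+U_\delta\subset T$. Let $\xi(\theta)$, $\theta\in\Theta_\delta$, be a centered $E$-valued Gaussian process, extended by zero to $E$, and let $\Sigma(\theta)$ be the covariance operator of $\xi(\theta)$. Put
\[
\tilde\theta:=\theta+\frac{\xi(\theta)}{\sqrt n},\qquad
\mathfrak d_\xi(\Theta_\delta;r):=\E\|\xi\|^2_{C^r(\Theta_\delta)},\qquad
\sigma_f^2(\theta):=\langle\Sigma(\theta)f'(\theta),f'(\theta)\rangle .
\]
The Gaussian parts of the bounds depend on
\[
\eps:=\sqrt{\frac{\mathfrak d_\xi(\Theta_\delta;s-1)}{n}},\qquad
\tau:=\frac{\|\Sigma\|^{1/2}_{L_\infty(E)}}{\sqrt n}.
\]
Since $\|\Sigma(\theta)\|\le\E\|\xi(\theta)\|^2$, we have $\tau\le\eps$. With $c_s:=1/(k+1)$ and $b:=c_s\delta$, the tail terms depend on
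\[
p:=\sup_{\theta\in\Theta_\delta}\PP_\theta\{\|\hat\theta-\theta\|\ge b\},\qquad
q:=\PP\{\|\xi\|_{L_\infty(E)}\ge b\sqrt n\}.
\]

The accuracy of normal approximation of $\hat\theta$ is measured with test functions of smoothness $s'\in[1,s]$:
\begin{align*}
\HH&:=\{h:E\to\R:\ \|h\|_{C^{s'}(\Theta_b)}\vee\|h\|_{C^1(E)}\le1\},\\
\FF&:=\{h:E\to\R:\ \|h\|_{C^{0,s'}(U_{b\sqrt n})}\vee\|h\|_{\Lip(E)}\le1\}.
\end{align*}
The conditions on $E$ spell out the convention of \cite[Remark 1.2]{K} that locally smooth functions are extended to the whole space as Lipschitz functions. By the same convention, a functional with $\|f\|_{C^s(\Theta_\delta)}\le1$ also satisfies $\|f\|_{C^1(E)}\le1$. Define
\begin{align*}
\Delta_\HH&:=\sup_{\theta\in\Theta_\delta}\sup_{h\in\HH}\bigl|\E_\theta h(\hat\theta)-\E h(\tilde\theta)\bigr|,\\
\Delta_{\HH,\psi}&:=\sup_{\theta\in\Theta_\delta}\sup_{h\in\HH}\bigl|\|h(\hat\theta)\|_\psi-\|h(\tilde\theta)\|_\psi\bigr|,\\
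\Delta_\FF&:=\sup_{\theta\in\Theta_\delta}\sup_{h\in\FF}\bigl|\E_\theta h(\sqrt n(\hat\theta-\theta))-\E h(\xi(\theta))\bigr|
\end{align*}
and $\Delta^+_{\HH,\psi}:=\Delta_\HH+\Delta_{\HH,\psi}$. Norms and distances involving $\hat\theta$ are computed under $\PP_\theta$, and $Z$ denotes a standard normal random variable.

\begin{theorem}\label{main}
Let $s'\in[1,s]$ and suppose that
\begin{equation}\label{hyp}
\mathfrak d_\xi(\Theta_\delta;s)\le n\qquad\text{or}\qquad s'\le s-1 .
\end{equation}
Let $\|f\|_{C^s(\Theta_\delta)}\le1$ and $\theta\in\Theta$.

(i) For every $\psi\in\Psi$,
\begin{equation}\label{main1}
\Bigl|\|f_k(\hat\theta)-f(\theta)\|_\psi-\frac{\sigma_f(\theta)}{\sqrt n}\|Z\|_\psi\Bigr|
\lesssim_{s,\psi}\eps^s+\tau\eps+\Delta^+_{\HH,\psi}+\tilde\psi(p)+\tilde\psi(q).
\end{equation}

(ii) We also have
\begin{equation}\label{main2}
\Delta_{s'}\bigl(\sqrt n(f_k(\hat\theta)-f(\theta)),\,\sigma_f(\theta)Z\bigr)
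\lesssim_s\sqrt n\,(\eps^s+\tau\eps+p+q)+\Delta_\FF .
\end{equation}
\end{theorem}

\begin{corollary}\label{risk}
Under the assumptions of Theorem \ref{main}, for every $\psi\in\Psi$,
\begin{equation}\label{main3}
\|f_k(\hat\theta)-f(\theta)\|_\psi\lesssim_{s,\psi}
\bigl[\tau+\eps^s+\Delta^+_{\HH,\psi}+\tilde\psi(p)+\tilde\psi(q)\bigr]\wedge1 .
\end{equation}
\end{corollary}

\begin{remark}
Theorem 2.5 of \cite{K} assumes that $\mathfrak d_\xi(\Theta_\delta;s)\le c_1n$ for a small constant $c_1$. It asserts \eqref{main1} for $s'=s$ with $\tilde\psi^{1/2}(q)$ in place of $\tilde\psi(q)$, and \eqref{main2} with $q^{1/4}$ in place of $q$. Since $\tilde\psi(q)\lesssim_\psi\tilde\psi^{1/2}(q)$ and $q\le q^{1/4}$, it follows from Theorem \ref{main}, with $c_1=1$ and $c_s=1/(k+1)$.
\end{remark}

In the same way, Corollary \ref{risk} with $s'=s$ gives the bound of Theorem 2.4 of \cite{K} when $\mathfrak d_\xi(\Theta_\delta;s)\le n$. The next proposition shows that some condition of this kind is necessary.

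\begin{proposition}\label{counter}
Let $s=s'=5/2$, $\psi(t)=|t|$ and $\Theta=T=E$. Without condition \eqref{hyp}, bound \eqref{main3} is false. It remains false if $\tilde\psi(q)$ is replaced by $\tilde\psi^{1/2}(q)$ and $c_s$ by any other positive constant.
\end{proposition}

If the normal approximation of $\hat\theta$ is measured in a Wasserstein distance, one can take $s'=1$, and condition \eqref{hyp} then holds automatically.

\subsection{Outline of the proofs}

The general plan is due to \cite{K}. One replaces $f_k$ by a smooth function $g$, built in the same way from the truncated Gaussian process on a sequence of shrinking neighborhoods of $\Theta$. One then replaces $g(\hat\theta)$ by $g(\tilde\theta)$ and linearizes $g(\tilde\theta)$. We simplify each of the three estimates that this plan requires.

\emph{Smoothness and bias of $g$.} Each round of bias correction costs one derivative and gains a factor $\eps$. This principle and the integral formula behind it come from \cite{KZ}. Since the constants may depend on $s$, no formula for higher derivatives of a composition is needed, and the usual induction on the first order chain rule suffices. We also use the symmetry of the truncation. It keeps the noise centered, so the terms of \cite{K} that account for its mean vanish.

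\emph{Comparison of $f_k$ with $g$.} In \cite{K}, this goes through four Markov chains, their couplings and the binomial formula. We compare $\B^jf$ with its Gaussian counterpart directly, by a one-step recursion. As in \cite{K}, the underlying idea is Trotter's replacement argument \cite{Tro}.

\emph{Linearization of $g(\tilde\theta)$.} This is the longest part of the proof in \cite{K}. The error is split there into four terms, two of which are treated with cut-off functions, series expansions of $\xi(\theta)$ and the Maurey--Pisier inequality. We keep the error in one piece and show that it differs from a single $O(\eps)$-Lipschitz function by a quantity controlled by the norm of the noise, see \eqref{pointwise}. Extending a function from a set where its gradient is small is a known device, used for quadratic forms by Adamczak \cite{Ada}.

The first two estimates are proved in Section \ref{sec:approx} and the third in Section \ref{sec:conc}. They are combined in Section \ref{sec:proofs}.

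\section{Gaussian approximation of the functional $f_k$}\label{sec:approx}

From now on, the constants in $\lesssim$ and $O(\cdot)$ depend only on $s$, and also on $\psi$ in bounds that involve it. In this section and the next, the assumptions of Theorem \ref{main} are in force and $\eps\le1$. Denote
\[
\eta:=\xi/\sqrt n,\qquad \Delta:=\Delta_\HH\wedge n^{-1/2}\Delta_\FF .
\]

\begin{theorem}\label{approx}
There is a function $g:E\to\R$, differentiable in $\Theta_b$, such that
\begin{align}
\|g\|_{C^{s'}(\Theta_b)}\vee\|g\|_{C^1(E)}&\lesssim1,\label{g1}\\
\|g'-f'\|_{L_\infty(\Theta_b)}&\lesssim\eps,\label{g2}\\
\sup_{\theta\in\Theta}|\E g(\tilde\theta)-f(\theta)|&\lesssim\eps^s+q,\label{g3}\\
\|f_k-g\|_{L_\infty(\Theta_b)}&\lesssim\Delta+p+q.\label{g4}
\end{align}
\end{theorem}

\subsection{Preliminary facts on H\"older norms}

The following rules are standard, and we prove them for completeness. Here $V$ and $W$ are open subsets of Banach spaces.

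\begin{lemma}\label{calc}
Let $r>0$.

(a) If $uv$ denotes a bilinear product of norm at most $1$, then $\|uv\|_{C^r(V)}\lesssim_r\|u\|_{C^r(V)}\|v\|_{C^r(V)}$.

(b) If $G:V\to W$, then $\|u\circ G\|_{C^r(V)}\lesssim_r\|u\|_{C^r(W)}\bigl(1+\|G\|_{C^{0,r\vee1}(V)}\bigr)^r$.

(c) If $u$ is a random real function with $\|u\|_{C^r(V)}\le M$ and $\E M<\infty$, then $\|\E u\|_{C^r(V)}\le\E M$.
\end{lemma}

\begin{proof}
For $r\le1$, claims (a) and (b) follow from the definition. For $r>1$, the case $r=1$ bounds the $C^1$-norms, and it remains to bound the $C^{r-1}$-norms of
\[
(uv)'=u'v+uv',\qquad (u\circ G)'=(u'\circ G)\,G' .
\]
Each product on the right is again bilinear of norm at most $1$. Induction on $\lceil r\rceil$, together with \eqref{mono}, gives first (a) and then (b).

For (c), write $r=m+\gamma$ with $\gamma\in(0,1]$. For $j\le m$, define the multilinear form $\E u^{(j)}(x)$ by averaging the values of $u^{(j)}(x)$, which are measurable as limits of difference quotients. For $j<m$ and small $z$,
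\[
\|u^{(j)}(x+z)-u^{(j)}(x)-u^{(j+1)}(x)[z]\|\le M\|z\|^{1+\gamma}.
\]
Averaging this inequality shows that $(\E u^{(j)})'=\E u^{(j+1)}$. Averaging the inequalities that define the norm then gives the claim.
\end{proof}

We will also use the following rescaling rule. If $x+U_b\subset V$, then
\begin{equation}\label{scale}
\|u\|_{C^{s'}(V)}\vee\|u\|_{\Lip(E)}\le1\quad\Longrightarrow\quad \sqrt n\,u(x+n^{-1/2}\,\cdot\,)\in\FF .
\end{equation}
Indeed, the rescaling preserves the Lipschitz constant. For $s'>1$, the new derivative is $u'(x+n^{-1/2}\,\cdot\,)$, and its $C^{s'-1}$-norm on $U_{b\sqrt n}$ is at most $1$ because $n\ge1$.

\subsection{Proof of the approximation bounds}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $V_j:=\Theta_{\delta-jb}$ for $0\le j\le k$, and let $V_{k+1}:=\Theta$. Then $V_k=\Theta_b$ and $V_{j+1}+U_b\subset V_j$. The event $A:=\{\|\eta\|_{L_\infty(E)}<b\}$ has probability $1-q$. Define $g_0:=f$ and, for $0\le j\le k$,
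\begin{equation}\label{rec}
g_{j+1}(x):=\E\bigl[g_j(x+\eta(x))-g_j(x)\bigr]I_A,\qquad x\in V_{j+1}.
\end{equation}
This formula uses the values of $g_j$ on $V_j$ only.

\emph{Step 1: smoothness.} We show by induction that
\begin{equation}\label{ind}
\|g_j\|_{C^{s'}(V_j)}\lesssim1,\qquad\|g_j\|_{C^{s-j}(V_j)}\lesssim\eps^j,\qquad 0\le j\le k.
\end{equation}
For $j=0$, this follows from \eqref{mono}. Assume it for some $j<k$, and set $M_r:=\|\eta\|_{C^r(\Theta_\delta)}$. By \eqref{mono} and \eqref{hyp},
\[
\E M_{s'}^2\le4,\qquad \E M_r^2\le4\eps^2\le4\quad\text{for } r\le s-1 .
\]
On $A$, the maps $G_t(x):=x+t\eta(x)$, $t\in[0,1]$, send $V_{j+1}$ into $V_j$ and satisfy $\|G_t\|_{C^{0,r}(V_{j+1})}\le1+M_r$ for $r\geq 1$. Hence Lemma \ref{calc} and (F3) give
\[
\|g_{j+1}\|_{C^{s'}(V_{j+1})}\lesssim\E(1+M_{s'})^{s'}\lesssim1 .
\]
Next, write \eqref{rec} as $g_{j+1}=\E\, I_A\int_0^1\langle g_j'\circ G_t,\eta\rangle\,dt$. With $r:=s-j-1\in(1,s-1]$, Lemma \ref{calc} and (F3) now give
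\[
\|g_{j+1}\|_{C^r(V_{j+1})}\lesssim\|g_j'\|_{C^r(V_j)}\,\E(1+M_r)^rM_r\lesssim\eps^{j+1}.
\]
This proves \eqref{ind}. Using (F1), extend each $g_j$, $1\le j\le k$, from $V_j$ to $E$, and set
\[
g:=\sum_{j=0}^k(-1)^jg_j .
\]
Bounds \eqref{g1} and \eqref{g2} follow from \eqref{ind}, since $s-k>1$ and $\eps\le1$.

\emph{Step 2: bias.} Let $\theta\in\Theta$. Neither the law of $\eta$ nor the event $A$ changes when $\eta$ is replaced by $-\eta$. Therefore $\E\langle g_k'(\theta),\eta(\theta)\rangle I_A=0$, and
\begin{align*}
|g_{k+1}(\theta)|&=\bigl|\E\bigl[g_k(\theta+\eta(\theta))-g_k(\theta)-\langle g_k'(\theta),\eta(\theta)\rangle\bigr]I_A\bigr|\\
&\le\|g_k\|_{C^{1+\rho}(V_k)}\,\E\|\eta(\theta)\|^{1+\rho}\lesssim\eps^{k+1+\rho}=\eps^s .
\end{align*}
Since the functions $g_j$ are bounded, \eqref{rec} gives $\E g_j(\tilde\theta)=g_j(\theta)+g_{j+1}(\theta)+O(q)$ for $j\le k$. The alternating sum telescopes to
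\[
\E g(\tilde\theta)=f(\theta)+(-1)^kg_{k+1}(\theta)+O(q),
\]
which proves \eqref{g3}.

\emph{Step 3: comparison.} Let $w_j:=\B^jf-g_j$, so that $w_0=0$ and $|w_j|\lesssim1$ on $T$. For $j<k$ and $x\in V_{j+1}$, formula \eqref{rec} gives
\[
w_{j+1}(x)=(\B w_j)(x)+\bigl[\E_xg_j(\hat\theta)-\E g_j(x+\eta(x))\bigr]+O(q).
\]
The bracket is $O(\Delta_\HH)$ by \eqref{ind}, because $\Theta_b\subset V_j$. It is also $O(n^{-1/2}\Delta_\FF)$ by \eqref{ind} and \eqref{scale}, because $x+U_b\subset V_j$. The last inclusion also shows that $\PP_x\{\hat\theta\notin V_j\}\le p$. Consequently,
\[
\|w_{j+1}\|_{L_\infty(V_{j+1})}\le2\|w_j\|_{L_\infty(V_j)}+O(\Delta+p+q).
\]
Since $f_k-g=\sum_{j=0}^k(-1)^jw_j$, bound \eqref{g4} follows by induction.
\end{proof}

\section{Concentration in the Gaussian model}\label{sec:conc}

We now linearize $g(\tilde\theta)$, where $g$ is the function of Theorem \ref{approx}.

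\begin{theorem}\label{conc}
For all $\theta\in\Theta$ and $\psi\in\Psi$,
\[
\bigl\|g(\tilde\theta)-f(\theta)-\langle f'(\theta),\eta(\theta)\rangle\bigr\|_\psi\lesssim\eps^s+\tau\eps+\tilde\psi(q).
\]
\end{theorem}

\begin{proof}
We have to bound $\|R(\zeta)\|_\psi$, where $\zeta:=\eta(\theta)$ and
\[
R(z):=g(\theta+z)-f(\theta)-\langle f'(\theta),z\rangle,\qquad z\in E .
\]
Since $s>2$, the derivative $f'$ is $1$-Lipschitz on $\Theta_\delta$. Together with \eqref{g2}, this gives
\begin{equation}\label{grad}
\|R'(z)\|=\|g'(\theta+z)-f'(\theta)\|\lesssim\eps+\|z\|,\qquad z\in U_b .
\end{equation}
Thus, on the convex set $K:=\{z\in U_b:\|z\|\le\eps\}$, the function $R$ has Lipschitz constant $O(\eps)$. It is also $O(1)$ on $K$. Let $\bar R$ be the extension of $R|_K$ to $E$ given by (F1), and let $y(z):=(\|z\|-\eps)_+$. We claim that
\begin{equation}\label{pointwise}
|R(z)-\bar R(z)|\lesssim\eps\,y(z)+y(z)^2+I(\|z\|\ge b),\qquad z\in E .
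\end{equation}
If $z\in K$, the left side is zero. If $\eps<\|z\|<b$, consider the segment joining $\eps z/\|z\|\in K$ to $z$. It has length $y(z)$, and by \eqref{grad} the Lipschitz constant of $R-\bar R$ on it is $O(\eps+y(z))$. If $\|z\|\ge b$, the boundedness of $g$ and $\bar R$ gives $|R(z)-\bar R(z)|\lesssim1+\|z\|\lesssim1+y(z)^2$. This proves \eqref{pointwise}.

Since $\E\|\zeta\|\le\eps$, we have $y(\zeta)\le\bigl|\|\zeta\|-\E\|\zeta\|\bigr|$. Applying (F2) to the norm and to $\bar R$, we get
\[
\|y(\zeta)\|_{\psi_2}\lesssim\tau,\qquad\|\bar R(\zeta)-\E\bar R(\zeta)\|_{\psi_2}\lesssim\tau\eps .
\]
By \eqref{pointwise}, \eqref{orlicz} and the inequality $\tau\le\eps$, the first bound implies $\|R(\zeta)-\bar R(\zeta)\|_\psi\lesssim\tau\eps+\tilde\psi(q)$. Combining this with the second bound yields
\[
\|R(\zeta)-\E R(\zeta)\|_\psi\lesssim\tau\eps+\tilde\psi(q).
\]
Finally, $|\E R(\zeta)|=|\E g(\tilde\theta)-f(\theta)|\lesssim\eps^s+\tilde\psi(q)$ by \eqref{g3}.
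\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The left side of \eqref{main1} is $O(1+\tau)$ and that of \eqref{main2} is at most $2$, so both bounds hold if $\eps>1$. Let $\eps\le1$, and take $g$ from Theorem \ref{approx}. The functions $f_k$ and $g$ are bounded and $\PP_\theta\{\hat\theta\notin\Theta_b\}\le p$. Hence \eqref{g4} and \eqref{orlicz} give
\begin{equation}\label{close}
\|f_k(\hat\theta)-g(\hat\theta)\|_\psi\lesssim\Delta+\tilde\psi(p)+\tilde\psi(q).
\end{equation}
Consider the random variables
\[
Y_1:=f_k(\hat\theta)-f(\theta),\quad Y_2:=g(\hat\theta)-f(\theta),\quad
Y_3:=g(\tilde\theta)-f(\theta),\quad Y_4:=\langle f'(\theta),\eta(\theta)\rangle .
\]
The last one has the law of $n^{-1/2}\sigma_f(\theta)Z$. By \eqref{close} and Theorem \ref{conc},
\begin{equation}\label{ends}
\|Y_1-Y_2\|_\psi+\|Y_3-Y_4\|_\psi\lesssim\eps^s+\tau\eps+\Delta+\tilde\psi(p)+\tilde\psi(q).
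\end{equation}
It remains to compare $Y_2$ with $Y_3$.

(i) By \eqref{g1}, the function $g-f(\theta)$ belongs to a constant multiple of $\HH$. Therefore $\bigl|\|Y_2\|_\psi-\|Y_3\|_\psi\bigr|\lesssim\Delta_{\HH,\psi}$. Together with \eqref{ends} and $\Delta\le\Delta_\HH$, this proves \eqref{main1}.

(ii) Let $\|\varphi\|_{C^{s'}(\R)}\le1$. By \eqref{g1}, \eqref{scale} and Lemma \ref{calc}(b), the function
\[
z\mapsto\varphi\bigl(\sqrt n\,[g(\theta+n^{-1/2}z)-f(\theta)]\bigr)
\]
belongs to a constant multiple of $\FF$. Therefore $|\E\varphi(\sqrt nY_2)-\E\varphi(\sqrt nY_3)|\lesssim\Delta_\FF$. Since $\varphi$ is $1$-Lipschitz,
\[
|\E\varphi(\sqrt nY_1)-\E\varphi(\sqrt nY_4)|\lesssim\Delta_\FF+\sqrt n\,\bigl(\E|Y_1-Y_2|+\E|Y_3-Y_4|\bigr).
\]
Bound \eqref{ends} with $\psi(t)=|t|$ and the inequality $\sqrt n\Delta\le\Delta_\FF$ now give \eqref{main2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{risk}]
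The left side of \eqref{main3} is $O(1)$, so we may assume that $\eps\le1$. The claim then follows from \eqref{main1}, since $n^{-1/2}\sigma_f(\theta)\le\tau$.
\end{proof}

We finish with the counterexample, which is not used in the proofs above.

\begin{proof}[Proof of Proposition \ref{counter}]
Here $k=1$. Let $E:=\R^n\times\R^n$ with the norm $\|(x,y)\|:=\|x\|_2+\|y\|_{3/2}$, and choose $\delta$ so that $c_s\delta=3$. Fix $a\in(0,1)$ and a $C^\infty$ function $\chi:\R\to[0,1]$ that is supported in $[-1,1]$ and has $\chi(0)=1$. Let $W$ be a standard normal vector in $\R^n$. Let $v\in\R^n$ be independent of $W$, with i.i.d. symmetric coordinates $v_i=\pm n^{-2/3}$. Put $N(y):=\sum_i|y_i|^{3/2}$, so that $N(v)=1$. For $\theta=(x,y)$, define
\[
f(\theta):=c\,e^{-\|x\|_2^2},\qquad \xi(\theta):=\bigl(a\chi(N(y))W,\,0\bigr),\qquad
\hat\theta=X^{(n)}:=\tilde\theta+(0,v),
\]
where $c>0$ is an absolute constant such that $\|f\|_{C^{5/2}(E)}\le1$.

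We first bound the right side of \eqref{main3}. The coordinates of $N'(y)$ are $\frac32\,\mathrm{sign}(y_i)|y_i|^{1/2}$, so
\[
\|N'(y)-N'(\bar y)\|_3\le3\|y-\bar y\|_{3/2}^{1/2}.
\]
By Lemma \ref{calc}(b), the $C^{3/2}$-norm of $\chi\circ N$ on the $\ell_{3/2}$-ball of radius $2$ is bounded uniformly in $n$. The same is true on the whole space, since $\chi\circ N$ vanishes outside the unit ball. Hence $\eps\lesssim a$. Moreover, $\tau\le n^{-1/2}$ and $p\vee q\le\PP\{\|W\|_2\ge2\sqrt n\}\to0$ as $n\to\infty$.

Let $h\in\HH$ and $z_i:=\tilde\theta+(0,(v_1,\dots,v_i,0,\dots,0))$. Since $h'$ is $1$-Lipschitz,
\[
\Bigl|h(\hat\theta)-h(\tilde\theta)-\sum_{i=1}^n\langle h'(z_{i-1}),z_i-z_{i-1}\rangle\Bigr|\le n\cdot n^{-4/3}.
\]
The summands are martingale differences bounded by $n^{-2/3}$. Thus $\E|h(\hat\theta)-h(\tilde\theta)|\le2n^{-1/6}$ and $\Delta^+_{\HH,\psi}\le4n^{-1/6}$. It follows that the upper limit of the right side of \eqref{main3} as $n\to\infty$ is $O(a^{5/2})$, even with $\tilde\psi^{1/2}(q)$ in place of $\tilde\psi(q)$.

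Now let $\theta=0$. Then $\hat\theta=(aW/\sqrt n,v)$, and the process $\xi$ vanishes at every point with second component $v$. Resampling at such a point does not change the first component, so $(\B f)(\hat\theta)=0$ and $f_1(\hat\theta)=f(\hat\theta)$. Therefore
\[
\E_0|f_1(\hat\theta)-f(0)|=c\,\E\bigl(1-e^{-a^2\|W\|_2^2/n}\bigr)\to c\,(1-e^{-a^2})\ge ca^2/2 .
\]
For small $a$, this contradicts \eqref{main3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} R.~Adamczak. A note on the Hanson--Wright inequality for random vectors with dependencies. \emph{Electronic Communications in Probability}, 2015, 20. arXiv:1409.8457.

\bibitem{BR} P.~Bickel and Y.~Ritov. Estimating integrated squared density derivatives: sharp best order of convergence estimates. \emph{Sankhya}, 1988, 50, 381--393.

\bibitem{Bog} V.I.~Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{CK} W.~Chang and A.K.~Kuchibhotla. Sharp debiasing for smooth functional estimation in Banach spaces. 2026, arXiv:2604.01470.

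\bibitem{HM} P.~Hall and M.A.~Martin. On bootstrap resampling and iteration. \emph{Biometrika}, 1988, 75, 4, 661--671.

\bibitem{INK} I.A.~Ibragimov, A.S.~Nemirovski and R.Z.~Khasminskii. Some problems of nonparametric estimation in Gaussian white noise. \emph{Theory of Probability and its Applications}, 1987, 31, 391--406.

\bibitem{JH} J.~Jiao and Y.~Han. Bias correction with jackknife, bootstrap and Taylor series. \emph{IEEE Transactions on Information Theory}, 2020, 66, 7, 4392--4418.

\bibitem{K21} V.~Koltchinskii. Asymptotically efficient estimation of smooth functionals of covariance operators. \emph{J. European Mathematical Society}, 2021, 23, 3, 765--843.

\bibitem{K} V.~Koltchinskii. Estimation of smooth functionals in high-dimensional models: bootstrap chains and Gaussian approximation. \emph{Annals of Statistics}, 2022, 50, 2386--2415. arXiv:2011.03789.

\bibitem{K25} V.~Koltchinskii. Estimation of smooth functionals of covariance operators: jackknife bias reduction and bounds in terms of effective rank. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 2025, 61, 665--712.

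\bibitem{KL} V.~Koltchinskii and M.~Li. Functional estimation in high-dimensional and infinite-dimensional models. 2023, arXiv:2310.16129.

\bibitem{KW} V.~Koltchinskii and M.~Wahl. Functional estimation in log-concave location families. 2021, arXiv:2108.00263.

\bibitem{KZshift} V.~Koltchinskii and M.~Zhilova. Efficient estimation of smooth functionals in Gaussian shift models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 2021, 57, 1, 351--386.

\bibitem{KZ} V.~Koltchinskii and M.~Zhilova. Estimation of smooth functionals in normal models: bias reduction and asymptotic efficiency. \emph{Annals of Statistics}, 2021, 49, 5. arXiv:1912.08877.

\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{Levit} B.~Levit. Asymptotically efficient estimation of nonlinear functionals. \emph{Problemy Peredachi Informatsii}, 1978, 14, 3, 65--72.

\bibitem{McS} E.J.~McShane. Extension of range of functions. \emph{Bulletin of the American Mathematical Society}, 1934, 40, 837--842.

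\bibitem{Nem} A.~Nemirovski. \emph{Topics in Non-parametric Statistics}. Lecture Notes in Mathematics, 1738, Springer, 2000.

\bibitem{Tro} H.F.~Trotter. An elementary proof of the central limit theorem. \emph{Archiv der Mathematik}, 1959, 10, 226--234.

\end{thebibliography}
\end{document}
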